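# Distance preservers and positive squares for Lobachevsky spaces of every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belton, Guillot, Khare and Putinar classified the entrywise preservers of Lorentz–Gram matrices, which are the Gram matrices of infinite-dimensional Lobachevsky space. We solve the corresponding problem for Lobachevsky space of each dimension $n\ge2$, with no regularity assumption. More generally, for $2\le n\le\infty$ we find all locally bounded functions whose radial kernel has finitely many positive squares, and we compute that number exactly.

## 1. Introduction

Schoenberg's descriptions of positive-definite radial kernels on Euclidean spaces and spheres [17, 18] each come in two forms. In a fixed dimension the building blocks are Bessel functions or Gegenbauer polynomials, and in infinite dimension they become Gaussians or monomials. For negative curvature, Belton, Guillot, Khare and Putinar [2, Theorem 6.1] obtained the infinite-dimensional classification of distance preservers. Here we extend their theorem to every dimension $n\ge2$, and from one positive square to any finite number.

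Let $\mathcal L^n$ be the upper sheet of the hyperboloid $[x,x]=1$, where $x=(x_0,x')$, $[x,y]=x_0y_0-\langle x',y'\rangle$ and $x'$ lies in $\mathbb R^n$, or in $\ell^2$ if $n=\infty$. Thus $[x,y]=\cosh d(x,y)$. For $f:[1,\infty)\to\mathbb R$, let $\kappa_n(f)$ be the number of positive squares of the kernel $f([x,y])$ on $\mathcal L^n$. This is the supremum of the number of positive eigenvalues of its finite matrices.

We call $f:[1,\infty)\to[1,\infty)$ an *$n$-preserver* if $f(1)=1$ and $\kappa_n(f)=1$. Equivalently, $f$ sends each Lorentz–Gram matrix of rank at most $n+1$ to a Lorentz–Gram matrix (see [15, Theorem A]). Geometrically, the transformed distance $\operatorname{arcosh}f(\cosh d)$ on $\mathcal L^n$ can be realised in a Lobachevsky space of some dimension.

| | $n=1$ | $2\le n<\infty$ | $n=\infty$ |
|---|---|---|---|
| Building block at $t=\cosh r$ | $\cosh(r\sqrt s)$ | $\Omega_s(t)$ | $t^s$ |
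| Preservers | Krein [10], for continuous $f$ | Theorem 5.1 | [2] |
| Finitely many positive squares | Krein [11], for continuous $f$ | Theorem 4.1 | Theorem 4.1 |
| Continuity of preservers on $(1,\infty)$ | may fail | automatic | automatic |

The building block $\Omega_s$ is the solution, regular at $t=1$, of
$$L\Omega_s=s\,\Omega_s,\qquad \Omega_s(1)=1,\qquad\text{where } Lg:=\tfrac1n(t^2-1)g''+tg' .$$
In every dimension $\Omega_0=1$ and $\Omega_1=t$, and $\Omega_s=t^s$ when $n=\infty$. We write $\dot\Omega_s=\partial_s\Omega_s$.

We prove that, for $2\le n\le\infty$, the $n$-preservers are exactly the functions
$$f(t)=1+\gamma1_{(1,\infty)}(t)+\beta\,\frac{\Omega_\alpha(t)-1}{\alpha}+\int_{(0,\infty)}\bigl(1-\Omega_{-s}(t)\bigr)\,d\nu(s).\tag{1.1}$$
Here $\alpha\in[0,1]$, $\beta,\gamma\ge0$, and $\nu$ is a Lévy measure. If $\alpha=0$ the quotient means $\dot\Omega_0$, and if $\alpha>0$ we require
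$$\beta\ge\alpha(1+\gamma+\|\nu\|).\tag{1.2}$$
The case $n=\infty$ is the theorem of [2]. The class shrinks strictly each time $n$ increases (Corollary 5.2).

This follows from a classification for all signatures. Put
$$s_k:=k+\frac{k(k-1)}n,\qquad N_k:=\binom{n+k-1}{k}\qquad(k\ge0).$$
For $2\le n<\infty$, a locally bounded $f$ has $\kappa_n(f)<\infty$ exactly when
$$f=c-\gamma1_{\{1\}}+\int_{(0,\infty)}(1-\Omega_{-s})\,d\nu(s)+\sum_{\sigma>0}a_\sigma\Omega_\sigma+\sum_{k\ge0}b_k\dot\Omega_{s_k},\tag{1.3}$$
where the coefficients are real, the sums are finite, $\nu$ is a Lévy measure, and
$$\gamma\ge0,\qquad(-1)^kb_k\ge0,\qquad(-1)^ka_\sigma\ge0\ \text{ if } s_k<\sigma<s_{k+1}.\tag{1.4}$$
Moreover,
$$\kappa_n(f)=\varepsilon+\sum_{\sigma>0}w(\sigma).\tag{1.5}$$
Here $\varepsilon=0$ if $b_0=0$ and $c+\|\nu\|\le0$, and $\varepsilon=1$ otherwise. The weights are
$$w(\sigma)=\begin{cases}N_k& s_k<\sigma<s_{k+1},\ a_\sigma\ne0,\\ N_k&\sigma=s_k,\ b_k=0,\ (-1)^ka_\sigma>0,\\ N_{k-1}&\sigma=s_k,\ b_k=0,\ (-1)^ka_\sigma<0,\\ N_k+N_{k-1}&\sigma=s_k,\ b_k\ne0,\\ 0&\text{otherwise.}\end{cases}$$
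For $n=\infty$ only the terms of finite weight survive, and no hypothesis on $f$ is needed. For finite $n$, local boundedness cannot simply be deleted (Section 5.2).

The proof in [2] passes to the function $u\mapsto f(e^u)$, applies Widder's theorem and uses Krein's screw lines. We keep the appeal to Widder's theorem. The dilation $f(t)\mapsto f(e^ut)$ is the heat flow of $L$ when $n=\infty$, and in finite dimension we replace it by the heat flow. Spherical harmonics of each degree then give a Hankel form. All but finitely many of these forms must be semidefinite, and this forces (1.3).

Several special cases and ingredients are known.

- Continuous radial kernels that are positive definite or conditionally negative definite are classical; see Gangolli [8] and Faraut and Harzallah [5].
- The invariant forms on the spherical principal series, whose indices are the numbers $N_k$, were determined by Johnson and Wallach [9].
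- Monod and Py [12] classified the continuous irreducible actions of $\operatorname{Isom}(\mathcal L^n)$ on $\mathcal L^\infty$. These correspond to $\Omega_\alpha$ with $0<\alpha<1$. For continuous $f$, their theorem together with [5] offers another route to (1.1), which we do not use. They also proved in [13] that $t^\alpha$ is a preserver.
- Entrywise maps with a bounded number of negative eigenvalues, on domains of a different kind, were classified in [3].

The technique of Section 3 is not claimed as new. The same splitting of horocyclic spectral measures, and the absence of continuous vectors in the singular part, are used in [19] to study colourings of the hyperbolic plane. The work [14] is a Euclidean antecedent. We give a full proof because we need a statement for indefinite kernels.

### 1.1. Notation

Throughout, $2\le n\le\infty$ and $e=(1,0)\in\mathcal L^n$. A *Lévy measure* is a positive measure $\nu$ on $(0,\infty)$ with $\int\min\{s,1\}\,d\nu<\infty$. Its total mass is $\|\nu\|\in[0,\infty]$. If $n=\infty$ then $1/n=0$, $N_0=1$ and $N_k=\infty$ for $k\ge1$. We use the convention $0\cdot\infty=0$.

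## 2. Preliminaries

### 2.1. Positive squares

The number of positive squares is subadditive, and an upper bound for it survives pointwise limits. It does not increase when point evaluations are replaced by finite linear combinations of them. Hence it does not increase when they are replaced by derivatives of a smooth kernel.

The proofs of the two lemmas in this section are in Appendix A.

**Lemma 2.1.** *Let $n<\infty$ and $\kappa_n(f)<\infty$, where $f$ is locally bounded or Lebesgue measurable. Then $|f(t)|\le Ct^C$ for some $C$. There is also a locally bounded positive-semidefinite kernel $A$ on $\mathcal L^n$ such that $A(x,y)-f([x,y])$ is positive semidefinite.*

We use the Bernstein–Widder theorem [1, Section 5.5] in this form. If $\psi$ is continuous on $(0,\infty)$ and the kernel $\psi(u+v)$ is positive semidefinite, then $\psi(u)=\int_{\mathbb R}e^{us}\,d\rho(s)$ for a unique positive measure $\rho$.

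### 2.2. Spherical functions

For finite $n$, the operator $nL$ is the radial part of the Laplacian $\Delta$, and
$$\Omega_s(\cosh r)=\int_{S^{n-1}}(\cosh r-\omega_1\sinh r)^\zeta\,d\omega,\qquad \zeta(\zeta+n-1)=ns,$$
where $d\omega$ is the uniform probability measure.

Let $H_l$ be the space of real harmonic polynomials homogeneous of degree $l$, in $n$ variables (in finitely many of the variables if $n=\infty$). Put $D_l=\dim H_l$. Since $n\ge2$, every $D_l\ge1$. Also $N_k=D_k+D_{k-2}+\cdots$. Define
$$c_l(s):=\prod_{j=0}^{l-1}(s_j-s).$$

For $x=(\cosh r,\omega\sinh r)$ and $y=(\cosh r',\omega'\sinh r')$, the classical addition formula (see [6]) reads
$$\Omega_s([x,y])=\sum_{l\ge0}c_l(s)\,R_l(s,r)R_l(s,r')\,Z_l(\omega,\omega').\tag{2.1}$$
For finite $n$, $Z_l$ is the reproducing kernel of $H_l$ in $L^2(d\omega)$, and
$$R_l(s,r)=\frac{n^{l/2}\sinh^lr}{2^l(n/2)_l}\;{}_2F_1\bigl(l-\zeta,\,l+\zeta+n-1;\,l+\tfrac n2;\,-\sinh^2\tfrac r2\bigr).$$
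For $n=\infty$, (2.1) is the binomial series, with $Z_l=\langle\omega,\omega'\rangle^l$ and $R_l=\cosh^{s-l}r\,\sinh^lr/\sqrt{l!}$.

In both cases $Z_l$ is positive semidefinite of rank $D_l$, and $R_l$ is entire in $s$ and real for real $s$. The series converges locally uniformly in $s\in\mathbb C$, so it may be differentiated termwise in $s$.

Let $s\ge0$. Then $c_l(-s)\ge0$, so $\Omega_{-s}([x,y])$ is positive semidefinite and $|\Omega_{-s}|\le1$. For finite $n$, the function $g(r)=\Omega_{\pm s}(\cosh r)$ satisfies $(g'\sinh^{n-1}r)'=\pm ns\,g\sinh^{n-1}r$. Integrating this, and using $\int_0^r\sinh^{n-1}\le(n-1)^{-1}\sinh^{n-1}r$, gives
$$\Omega_s\ge1,\qquad 0\le1-\Omega_{-s}(\cosh r)\le\min\{2,2sr\}.\tag{2.2}$$
These bounds are immediate for $n=\infty$. It follows that (1.3) with $\gamma=0$ defines a continuous function of polynomial growth.

**Lemma 2.2.** *Let $g$ be smooth on $[1,\infty)$ and put $C_l=\prod_{j<l}(1+2j/n)$. Then*
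$$(c_l(L)g)(1)=(-1)^lC_l\,g^{(l)}(1).\tag{2.3}$$
*If $Y\in H_l$ and $Y'\in H_{l'}$ then, using $x'$ and $y'$ as coordinates on $\mathcal L^n$,*
$$Y(\partial_{x'})Y'(\partial_{y'})\,g([x,y])\big|_{x=y=e}=C_l^{-1}\langle Y,Y'\rangle\,(c_l(L)g)(1).\tag{2.4}$$
*Here $\langle Y,Y'\rangle=(Y(\partial)Y')(0)$ is the Fischer inner product, which vanishes if $l\neq l'$.*

## 3. Automatic continuity

**Theorem 3.1.** *If $f$ is locally bounded and $\kappa_2(f)<\infty$, then $f$ is continuous on $(1,\infty)$.*

We use the half-plane model of $\mathcal L^2$, in which
$$[(x,h),(y,k)]=\frac{(x-y)^2+h^2+k^2}{2hk}.$$
The group $S$ of maps $(x,h)\mapsto(ax+b,ah)$, with $a>0$, acts simply transitively. We give $S$ the discrete topology.

### 3.1. A unitary representation

By Lemma A.1, there is a positive $S$-invariant linear functional $I$ on the bounded functions of bounded support which agrees with the area integral on continuous functions.

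Fix $R>0$ and put $\tau(z,z')=\max\{R-d(z,z'),0\}$. For a point $q$, let $g_q\in S$ send $q$ to $(0,1)$. With $A$ as in Lemma 2.1 and $I$ acting in the variable $q$, define
$$\theta([z,z'])=I\bigl(\tau(q,z)\tau(q,z')\bigr),\qquad K_1(z,z')=I\bigl(\tau(q,z)\tau(q,z')A(g_qz,g_qz')\bigr).$$
The function $\theta$ is an ordinary integral. It is continuous, and positive on $[1,\cosh2R)$. As $R$ is arbitrary, it suffices to prove that $F:=\theta f$ is continuous on $(1,\infty)$.

The kernels $K_1$ and $K_2:=K_1-F([\cdot,\cdot])$ are positive semidefinite by Lemma 2.1. They are $S$-invariant because $g_{gq}\,g=g_q$. Take the direct sum of the associated unitary representations. This gives a unitary representation $\pi$ of $S$, vectors $\xi_z$ with $\pi(g)\xi_z=\xi_{gz}$, and a unitary $U=1\oplus(-1)$ commuting with $\pi$, such that
$$F([z,z'])=\langle\xi_z,U\xi_{z'}\rangle.$$

Let $\Gamma$ be the compact dual of the discrete group $\mathbb R$, with Haar probability measure $\lambda$. The continuous characters form a $\sigma$-compact subgroup $\Gamma_c$. It is $\lambda$-null, since the image of each bounded interval of frequencies has infinitely many disjoint translates.

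Let $\mathsf E$ be the spectral measure on $\Gamma$ of the horizontal translations, and let $\mu_h=\langle\mathsf E(\cdot)\xi_{(0,h)},\xi_{(0,h)}\rangle$. Decompose
$$\mu_h=\mu_h|_{\Gamma_c}+g_h\lambda+\mu_h^{\mathrm s},$$
where $\mu_h^{\mathrm s}$ is singular to $\lambda$ and gives no mass to $\Gamma_c$. The automorphism $\chi\mapsto\chi(\cdot/h)$ preserves $\lambda$ and $\Gamma_c$, and carries $\mu_1$ to $\mu_h$. It therefore respects this decomposition.

### 3.2. The singular part

We use the Hilbert space of half-densities on $\Gamma$, which is the inductive limit of the spaces $L^2(\varrho)$ over finite Radon measures $\varrho$. In it,
$$\langle\sqrt\mu,\sqrt{\mu'}\rangle=\int\sqrt{\frac{d\mu}{d\varrho}\frac{d\mu'}{d\varrho}}\,d\varrho\qquad(\mu,\mu'\ll\varrho).$$
The automorphisms above induce a unitary representation $V$ of $(0,\infty)$, with $V_h\sqrt{\mu_1^{\mathrm s}}=\sqrt{\mu_h^{\mathrm s}}$.

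**Lemma 3.2.** *For any $\delta,\eta>0$ there is a finitely supported probability $p$ on $[e^{-\delta},e^\delta]$ with $\max_hp_h\le\eta$ and $\bigl\|\sum_hp_h\sqrt{\mu_h^{\mathrm s}}\bigr\|\le\eta$.*

*Proof.* Let $\mathcal C_\delta$ be the closed convex hull of $\{\sqrt{\mu_h^{\mathrm s}}:|\log h|\le\delta\}$. By weak compactness, $\bigcap_\delta\mathcal C_\delta$ is non-empty, and its element $\psi$ of least norm satisfies $\operatorname{dist}(0,\mathcal C_\delta)\uparrow\|\psi\|$ as $\delta\downarrow0$.

If $|\log h|\le\delta$, then $\psi$ and $V_h\psi$ both lie in $\mathcal C_{2\delta}$. The parallelogram law gives
$$\|V_h\psi-\psi\|^2\le4\bigl(\|\psi\|^2-\operatorname{dist}(0,\mathcal C_{2\delta})^2\bigr)\to0\qquad(\delta\to0).$$
So the dilates of the measure $\varsigma=\psi^2$ vary continuously in total variation. Hence the positive-definite function $\hat\varsigma(x)=\int\chi(x)\,d\varsigma(\chi)$ is continuous on $\mathbb R\setminus\{0\}$.

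By F. Riesz's theorem [16], a measurable positive-definite function on $\mathbb R$ agrees almost everywhere with a continuous positive-definite function. In our case the two agree away from $0$. By Bochner's theorem, $\varsigma$ is therefore the sum of a measure on $\Gamma_c$ and a multiple of $\lambda$. But $\varsigma$ is absolutely continuous with respect to a countable combination of the $\mu_h^{\mathrm s}$. Hence $\varsigma=0$, and $0\in\mathcal C_{\delta/2}$.

This gives a probability on $[e^{-\delta/2},e^{\delta/2}]$ satisfying the norm bound. Convolve it multiplicatively with the uniform distribution on at least $1/\eta$ points of that interval. The norm does not increase, and every atom now has mass at most $\eta$. ∎

### 3.3. Proof of Theorem 3.1

Fix $t_0>1$ and $\delta>0$ with $\cosh2\delta<t_0$. For $t\ge t_0$ and $h,k\in[e^{-\delta},e^\delta]$, put
$$X_t(h,k)=\sqrt{2thk-h^2-k^2}>0 .$$
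The points $(X_t(h,k),h)$ and $(0,k)$ have Lorentz product $t$. Let $p$ be as in Lemma 3.2 and put $m_{hk}=\langle\mathsf E(\cdot)\xi_{(0,h)},U\xi_{(0,k)}\rangle$. Then
$$F(t)=\sum_{h,k}p_hp_k\int_\Gamma\chi\bigl(X_t(h,k)\bigr)\,dm_{hk}(\chi).\tag{3.1}$$

Partition $\Gamma$ into $\Gamma_c$, a $\lambda$-null set $\Gamma_{\mathrm s}$ carrying the finitely many $\mu_h^{\mathrm s}$ involved, and the remainder $\Gamma_{\mathrm a}$. The contribution of $\Gamma_c$ to (3.1) is continuous in $t$, by dominated convergence. The Cauchy–Schwarz inequality gives $|m_{hk}|(\Gamma_{\mathrm s})\le\langle\sqrt{\mu_h^{\mathrm s}},\sqrt{\mu_k^{\mathrm s}}\rangle$, so $\Gamma_{\mathrm s}$ contributes at most $\eta^2$ in modulus.

On $\Gamma_{\mathrm a}$, the matrix of spectral densities of the vectors $\xi_{(0,h)}$ and $U\xi_{(0,k)}$ is positive semidefinite almost everywhere. We may therefore write
$$\frac{dm_{hk}}{d\lambda}=\langle v_h(\chi),\tilde v_k(\chi)\rangle,\qquad\|v_h\|^2=\|\tilde v_h\|^2=g_h,$$
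with measurable vectors in a finite-dimensional space. Given $M>0$, replace $v_h$ and $\tilde v_h$ by zero wherever $g_h>M$. All the $g_h$ have the same distribution, so the contribution changes by at most
$$\epsilon_M:=2\Bigl(\mu_1(\Gamma)\int_{\{g_1>M\}}g_1\,d\lambda\Bigr)^{1/2}.$$

What remains is at most $M\int\|W_\chi\|\,d\lambda$, where $W_\chi$ is the matrix $\bigl[\sqrt{p_hp_k}\,\chi(X_t(h,k))\bigr]$ and the norm is the operator norm. We have $\|W_\chi\|^4\le\operatorname{tr}(W_\chi^*W_\chi)^2$. By orthogonality of characters, the integral of this trace is the probability, for independent $h,h',k,k'$ with law $p$, that
$$X_t(h,k)-X_t(h',k)+X_t(h',k')-X_t(h,k')=0.$$
Since $\partial_h\partial_kX_t=(t^2-1)hk/X_t^3>0$, this equation forces $h=h'$ or $k=k'$. Its probability is thus at most $2\eta$.

Consequently $F$ lies within $\eta^2+\epsilon_M+M(2\eta)^{1/4}$ of a continuous function, uniformly on $[t_0,\infty)$. Let $\eta\to0$ and then $M\to\infty$. ∎

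## 4. Characterisation of kernels with finitely many positive squares

**Theorem 4.1.** *Let $f:[1,\infty)\to\mathbb R$.*

1. *Suppose $2\le n<\infty$ and $f$ is locally bounded or Lebesgue measurable. Then $\kappa_n(f)<\infty$ if and only if $f$ has the form (1.3), subject to (1.4).*
2. *For $n=\infty$ and arbitrary $f$, the same holds with the further conditions that $a_1\ge0$, $a_\sigma=0$ for $\sigma>1$ and $b_k=0$ for $k\ge1$.*

*In both cases the parameters are unique and $\kappa_n(f)$ is given by (1.5).*

In Sections 4.1–4.3, $f$ satisfies the hypotheses of the theorem and $\kappa:=\kappa_n(f)<\infty$.

### 4.1. The heat flow

For finite $n$, let $p_u$ be the heat kernel of $\Delta/n$. For a measurable $g$ of polynomial growth, define $T_ug$ by
$$T_ug([x,y])=\int p_u(x,z)\,g([z,y])\,dz\qquad(u>0).$$
We use the following standard consequences of the Gaussian bounds for $p_u$ [4, Section 5.7] and of interior analyticity for parabolic equations [7].

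- The function $T_ug([x,y])$ is smooth in $(u,x,y)$, and $T_ug$ is real analytic on $[1,\infty)$.
- We have $T_uT_v=T_{u+v}$, $\partial_uT_ug=LT_ug$ and $T_u\Omega_s=e^{us}\Omega_s$.
- As $u\to0$, $T_ug(1)$ stays bounded, and $T_ug\to g$ at points of continuity.

For $n=\infty$ we set $T_ug(t)=g(e^ut)$. In all cases we put
$$\phi(u):=T_uf(1),\qquad K\bigl((x,u),(y,v)\bigr):=T_{u+v}f([x,y]).$$

**Lemma 4.2.** *The function $f$ is locally bounded and is continuous on $(1,\infty)$. The kernel $K$ is smooth and has at most $\kappa$ positive squares.*

*Proof.* Suppose $n<\infty$. The first statement follows from Lemma 2.1 and Theorem 3.1. Given finitely many pairs $(x_i,u_i)$, choose independent random points $z_{ij}$, for $j=1,\dots,m$, with density $p_{u_i}(x_i,\cdot)$. The matrix
$$\Bigl[m^{-2}\sum_{j,j'}f([z_{ij},z_{i'j'}])\Bigr]_{i,i'}\tag{4.1}$$
has at most $\kappa$ positive eigenvalues. Its summands are square integrable, and two of them are independent unless they share a point. So as $m\to\infty$ it converges in $L^2$ to the matrix of $K$. This proves the bound for $K$.

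Suppose $n=\infty$. We use the blow-up of [2, Theorem 3.4] in geometric form. Take
$$z_{ij}=e^{u_i}x_i+\sqrt{e^{2u_i}-1}\;y_{ij},$$
where the $y_{ij}$ satisfy $[y_{ij},y_{ij}]=-1$ and are Lorentz-orthogonal to each other and to all the $x_i$. Then $[z_{ij},z_{i'j'}]=e^{u_i+u_{i'}}[x_i,x_{i'}]$ for $(i,j)\ne(i',j')$. Again (4.1) converges to the matrix of $K$.

Now take $m$ points whose mutual Lorentz products all equal $e^\delta>1$. The matrix of $f$ on these points has the eigenvalue $f(1)-f(e^\delta)$ with multiplicity at least $m-1$. Likewise, the restriction of $K$ contains $m-1$ orthogonal copies of the kernel $\phi(u+v)-\phi(u+v+\delta)$. As $m$ is arbitrary, $f(1)\le f(e^\delta)$ and $\phi(u+v+\delta)-\phi(u+v)$ is positive semidefinite.

In particular $f$ is non-decreasing, so it is locally bounded, and Theorem 3.1 applies. The function $\psi(u)=\int_0^1(\phi(u+\delta)-\phi(u))\,d\delta$ is continuous with a positive-semidefinite Hankel kernel, so it is smooth by Bernstein–Widder. Finally, $\phi(u)=\int_u^{u+1}\phi-\psi(u)$ shows by induction that $\phi$ is smooth. Hence so is $K$. ∎

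### 4.2. A sequence of Hankel forms

Let $\mathcal E$ be the real span of the functions $s\mapsto P(s)e^{us}$, where $P$ is a polynomial and $u>0$. Define a linear functional on $\mathcal E$ by
$$\Lambda\bigl(P(s)e^{us}\bigr):=P(\partial_u)\phi(u)=\bigl(P(L)T_uf\bigr)(1).$$
Let $\iota_l$ be the number of positive squares of the form $(h_1,h_2)\mapsto\Lambda(c_lh_1h_2)$ on $\mathcal E$.

**Proposition 4.3.** *We have $\sum_{l\ge0}D_l\,\iota_l\le\kappa$.*

*Proof.* To $Y\otimes P(s)e^{us}\in H_l\otimes\mathcal E$, associate the derivative $Y(\partial_{x'})P(\partial_u)$ at the point $(e,u)$. Apply two such functionals to the two variables of $K$. By the heat equation and (2.4), the resulting form on $\bigoplus_lH_l\otimes\mathcal E$ is
$$(Y\otimes h_1,\;Y'\otimes h_2)\mapsto C_l^{-1}\langle Y,Y'\rangle\,\Lambda(c_lh_1h_2).$$
This form has $\sum_lD_l\iota_l$ positive squares, and it has at most $\kappa$ by Lemma 4.2. ∎

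### 4.3. The representation

Since every $D_l\geq1$, we can choose $l\ge1$ with $\iota_l=\iota_{l+1}=0$. If $n=\infty$ we take $l=1$, which is allowed because $D_1=D_2=\infty$. The Bernstein–Widder theorem gives a positive measure $\rho$ with
$$-c_l(\partial_u)\phi(u)=\int_{\mathbb R}e^{us}\,d\rho(s)\qquad(u>0).\tag{4.2}$$
Apply $s_l-\partial_u$ and use $\iota_{l+1}=0$. By uniqueness of Laplace transforms, $(s_l-s)\,d\rho(s)$ is also a positive measure. So $\rho$ is carried by $(-\infty,s_l]$.

We claim that $\rho$ has finite support in $(0,s_l]$. For $k<l$ and $h\in\mathcal E$, (4.2) gives
$$\Lambda\bigl(c_k\,(c_lh)^2\bigr)=\int(-c_kc_l)\,h^2\,d\rho,$$
and $-c_kc_l>0$ on $(s_k,s_{k+1})$. Suppose $\rho$ had more than $\iota_k$ support points in this interval. Continuous bumps with disjoint supports would then span a space of dimension $\iota_k+1$ on which the right-hand side is positive definite.

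By the Stone–Weierstrass theorem, the functions $e^{us}$ with $u>0$ span a dense subspace of $C_0((-\infty,s_l])$. Also $e^{2s}|c_kc_l|\,d\rho$ is a finite measure. The bumps can therefore be replaced by elements $e^sg$ of $\mathcal E$ while keeping the form positive definite. This contradicts the definition of $\iota_k$ and proves the claim.

We now solve the differential equation (4.2). Let $\nu$ be the image under $s\mapsto-s$ of the restriction of $\rho/c_l$ to $(-\infty,0)$. Put
$$a_\sigma=-\frac{\rho(\{\sigma\})}{c_l(\sigma)}\quad(\sigma>0,\ c_l(\sigma)\ne0),\qquad b_k=-\frac{\rho(\{s_k\})}{c_l'(s_k)}\quad(0\le k<l),$$
and $b_k=0$ for $k\ge l$. For $k<l$, both $c_l'(s_k)$ and the values of $c_l$ on $(s_k,s_{k+1})$ have sign $(-1)^{k+1}$. So these coefficients satisfy (1.4). If $n=\infty$ they also satisfy the extra conditions, because $l=1$.

The homogeneous equation has the basis of solutions $e^{us_k}$, for $0\le k<l$. Hence, for suitable real $c'$ and $a_{s_1},\dots,a_{s_{l-1}}$,
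$$\phi(u)=c'+\int(e^{-s}-e^{-us})\,d\nu(s)+\sum_\sigma a_\sigma e^{u\sigma}+\sum_kb_k\,ue^{us_k}.$$
The integral converges near $0$ because $c_l$ has a simple zero there, and at infinity by (4.2). As $\phi$ is bounded near $u=0$, monotone convergence gives $\int(1-e^{-s})\,d\nu<\infty$. Thus $\nu$ is a Lévy measure, and
$$\phi(u)=c+\int(1-e^{-us})\,d\nu(s)+\sum_\sigma a_\sigma e^{u\sigma}+\sum_kb_k\,ue^{us_k}.\tag{4.3}$$

Let $f_0$ be given by (1.3) with these parameters and $\gamma=0$. Then $T_uf_0(1)=\phi(u)$, so $g=f-f_0$ satisfies $T_ug(1)=0$ for all $u>0$.

If $n=\infty$, this says that $g=0$ on $(1,\infty)$. If $n<\infty$, differentiating in $u$ gives $(L^jT_ug)(1)=0$ for all $j$. By (2.3), every derivative of the analytic function $T_ug$ vanishes at $1$, so $T_ug=0$. Letting $u\to0$ and using Lemma 4.2, we again get $g=0$ on $(1,\infty)$.

Thus $f=f_0-\gamma1_{\{1\}}$ for some real $\gamma$. As $m$ distinct points tend to $e$, their matrix tends to $f_0(1)\mathbf 1\mathbf 1^T-\gamma\,\mathrm{Id}$. If $\gamma<0$, this has at least $m-1$ positive eigenvalues, which is impossible for large $m$. So $\gamma\ge0$, and (1.3) is proved.

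For uniqueness, note that any representation (1.3) gives (4.3). The integral in (4.3) has derivative tending to $0$ as $u\to\infty$. So $\phi'$ determines the coefficients $a_\sigma$ and $b_k$, and then $\nu$. These determine $c$ and $\gamma$.

### 4.4. Counting the positive squares

Now let $f$ be any function of the form stated in Theorem 4.1. Let $\Sigma$ be the finite set of $\sigma>0$ that carry a non-zero term. For $\sigma\in\Sigma$, define
$$B_{\sigma,l}(h_1,h_2)=a_\sigma\,(c_lh_1h_2)(\sigma)+b\,(c_lh_1h_2)'(\sigma),$$
where $b=b_k$ if $\sigma=s_k$, and $b=0$ if $\sigma$ is none of the $s_k$. This form depends only on the values and first derivatives of $h_1$ and $h_2$ at $\sigma$. Its number $\iota_l(\sigma)$ of positive squares is $0$ or $1$, as follows.

- If $s_k<\sigma<s_{k+1}$, then $c_l(\sigma)$ has sign $(-1)^{\min\{l,k+1\}}$. So $\iota_l(\sigma)=1$ exactly when $l\le k$ and $l\equiv k\pmod2$.
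- If $\sigma=s_k$ and $l>k$, then $B_{\sigma,l}(h,h)=b_kc_l'(s_k)h(\sigma)^2\le0$.
- If $\sigma=s_k$ and $l\le k$, then $c_l(\sigma)$ has sign $(-1)^l$. When $b_k\neq0$ the form is indefinite. When $b_k=0$ it has a positive square exactly when $(-1)^la_\sigma>0$.

In every case $\sum_lD_l\,\iota_l(\sigma)=w(\sigma)$.

*The upper bound.* By (2.1), the kernel of $a_\sigma\Omega_\sigma+b\,\dot\Omega_\sigma$ is
$$\sum_lB_{\sigma,l}\bigl(R_l(\cdot,r),R_l(\cdot,r')\bigr)Z_l(\omega,\omega').$$
It has at most $w(\sigma)$ positive squares. The kernel of $-\gamma1_{\{1\}}$ is negative semidefinite.

What remains is $c+b_0\dot\Omega_0+\int(1-\Omega_{-s})\,d\nu$. Its kernel is conditionally negative definite, since $\dot\Omega_0=\lim_{s\downarrow0}(1-\Omega_{-s})/s$. So it has at most one positive square. If $\varepsilon=0$, it equals $c+\|\nu\|-\int\Omega_{-s}\,d\nu$ and has none. Hence $\kappa_n(f)\le\varepsilon+\sum_\sigma w(\sigma)<\infty$.

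*The lower bound.* By Proposition 4.3, it suffices to show that $\iota_l\ge\sum_\sigma\iota_l(\sigma)$ for every $l$, with the additional term $\varepsilon$ when $l=0$. From (4.3),
$$\Lambda(c_lh_1h_2)=\Lambda_0(c_lh_1h_2)+\sum_{\sigma\in\Sigma}B_{\sigma,l}(h_1,h_2),$$
where
$$\Lambda_0(h)=c\,h(0)+b_0h'(0)+\int\bigl(h(0)-h(-s)\bigr)\,d\nu(s).$$

For each $\sigma$ with $\iota_l(\sigma)=1$, fix a value and a derivative at $\sigma$ that make $B_{\sigma,l}$ positive. For $u\ge1$, Hermite interpolation gives
$$h_{\sigma,u}(s)=s^2P_{\sigma,u}(s)e^{us},\qquad\deg P_{\sigma,u}<2|\Sigma|,$$
with these data at $\sigma$ and double zeros at the other points of $\Sigma$. The coefficients of $P_{\sigma,u}$ are $O(ue^{-u\sigma})$.

As $u\to\infty$, every $\Lambda_0$-term containing a factor $h_{\sigma,u}$ therefore tends to $0$. The Gram matrix of the $h_{\sigma,u}$ tends to a positive diagonal matrix, which gives $\iota_l\ge\sum_\sigma\iota_l(\sigma)$.

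If $l=0$ and $\varepsilon=1$, let $h_0(s)=e^{vs}\prod_{\sigma\in\Sigma}(1-s/\sigma)^2$. For large $v$ and all $s>0$, the number $h_0(-s)^2$ lies in $[0,1]$, and it decreases to $0$ as $v\to\infty$. Also $(h_0^2)'(0)\to\infty$. So $\Lambda_0(h_0^2)$ tends to $\infty$ if $b_0>0$, and to $c+\|\nu\|>0$ otherwise.

Fix $v$ with $\Lambda_0(h_0^2)>0$. Since $h_0$ has double zeros on $\Sigma$, adjoining it to the $h_{\sigma,u}$ gives one more positive square for large $u$. This proves (1.5) and completes the proof of Theorem 4.1. ∎

## 5. Distance preservers

**Theorem 5.1.** *Let $2\le n\le\infty$ and let $f:[1,\infty)\to[1,\infty)$ be arbitrary. Then $f$ is an $n$-preserver if and only if it has the form (1.1), where $\alpha\in[0,1]$, $\beta,\gamma\ge0$, $\nu$ is a Lévy measure and (1.2) holds when $\alpha>0$.*

*Proof.* Let $f$ be an $n$-preserver. If $1\le t\le T$, there is a triangle in $\mathcal L^2$ with Lorentz products $T$, $T$ and $t$. Its transformed matrix has exactly one positive eigenvalue, so its determinant
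$$(f(t)-1)\bigl(2f(T)^2-1-f(t)\bigr)$$
is non-negative. Thus $f(t)\le2f(T)^2-1$. So $f$ is locally bounded, and Theorem 4.1 applies.

We have $N_k\ge2$ for $k\ge1$. Hence (1.5) equals $1$ in just two cases.

In the first case $\Sigma$ is empty and $\varepsilon=1$. The condition $f(1)=1$ gives $c=1+\gamma$, and we obtain (1.1) with $\alpha=0$ and $\beta=b_0$.

In the second case $\varepsilon=0$, all $b_k$ vanish, and there is a single term $a_\alpha\Omega_\alpha$, with $0<\alpha\le1$ and $a_\alpha>0$. Now $f(1)=1$ gives $c=1+\gamma-a_\alpha$. Putting $\beta=\alpha a_\alpha$ yields (1.1), and the condition $c+\|\nu\|\le0$ becomes (1.2).

Conversely, a function as in the statement satisfies $f(1)=1$, and $f\ge1$ by (2.2). It falls under one of these two cases, so $\kappa_n(f)=1$ by (1.5). ∎

### 5.1. Two consequences

**Corollary 5.2.** *If $2\le n<\infty$ and $0<\alpha<1$, then the $n$-dimensional function $\Omega_\alpha$ is an $n$-preserver but not an $(n+1)$-preserver. In particular, the theorem of [2] cannot be tested on matrices of bounded rank.*

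*Proof.* Let $f$ be a smooth $m$-preserver whose derivatives have polynomial growth, with $m$ finite, and write $f_j=f^{(j)}(1)$. Working in dimension $m$, (4.3) shows that $\phi'$ is the Laplace transform of a positive measure. So $\phi'\phi'''\ge(\phi'')^2$. Letting $u\to0$ gives $(Lf)(1)\,(L^3f)(1)\ge(L^2f)(1)^2$. By (2.3), this is
$$f_1f_3\ge\frac{m+2}{m+4}\,f_2(f_2-f_1).$$
The $n$-dimensional $\Omega_\alpha$ is an $n$-preserver by Theorem 5.1, and it gives equality when $m=n$. It has $f_1=\alpha>0$ and $f_2=\frac n{n+2}\alpha(\alpha-1)<0$, so the right-hand side increases strictly with $m$. The inequality therefore fails for $m=n+1$. ∎

**Corollary 5.3.** *Let $n<\infty$. An $n$-preserver has a kernel of finite rank, so that the transformed space embeds in a finite-dimensional Lobachevsky space, if and only if $f\equiv1$ or $f(t)=1-q+qt$ with $q\ge1$.*

*Proof.* If the rank is finite, then Theorem 4.1 applies to both $f$ and $-f$. The sum of their representations represents $0$. By uniqueness, every parameter that is subject to a sign condition vanishes. So $f$ is affine, and (1.2) gives the restriction on $q$. The converse is clear. ∎

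### 5.2. Examples

*Dimension three.* Here
$$\Omega_s(\cosh r)=\frac{\sinh(r\sqrt{1+3s})}{\sqrt{1+3s}\,\sinh r},\qquad\dot\Omega_0(\cosh r)=\tfrac32(r\coth r-1).$$
Thus $f(\cosh r)=2-\sin r/\sinh r$ defines a $3$-preserver. It is not monotone, whereas every $\infty$-preserver is.

*Polynomials.* Formula (1.5) gives $\kappa_n(t)=1$ and $\kappa_n(-t)=n$. Since $t^2=(n\Omega_{s_2}+1)/(n+1)$, it also gives $\kappa_n(t^2)=1+\binom{n+1}2$. These values agree with the signatures of the Lorentz form and of its symmetric square.

*Dimension one must be excluded.* If $\chi$ is a discontinuous character of $\mathbb R$, then $f(\cosh r)=2-\operatorname{Re}\chi(r)$ defines a non-measurable $1$-preserver.

*Some hypothesis is needed in Theorem 4.1(1).* Let $D$ be a non-zero derivation of the field $\mathbb R$, applied to vectors coordinatewise. Then
$$D([x,y])=[Dx,y]+[x,Dy].$$
So $\kappa_n(D)\le n+1$, although $D$ is unbounded on every interval.

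## 6. Concluding remarks

The functional calculus of [2] has the same shape in every dimension $n\ge2$, once powers are replaced by spherical functions. The bound $\alpha\le1$ has a simple explanation: a term beyond $s_1=1$ costs at least $n$ positive squares. For the same reason, the terms beyond $s_1$ disappear at every finite signature when $n=\infty$.

Theorems 5.1 and 4.1(2) carry no regularity hypothesis. For finite $n$ and general signature, we have not classified the functions that are neither measurable nor locally bounded. Derivations give such functions with at most $n+1$ positive squares, and we do not know whether any exist with at most $n$.

## Appendix A. Auxiliary proofs

*Proof of Lemma 2.1.* On the real span of symbols $\delta_x$, for $x\in\mathcal L^n$, put $Q(\delta_x,\delta_y)=f([x,y])$. Let $v_1,\dots,v_\kappa$ be a $Q$-orthonormal basis of a positive-definite subspace of maximal dimension. Then $Q\le0$ on its orthogonal complement. It follows that $\sum_iQ(v,v_i)^2-Q(v,v)\ge0$. It also follows that
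$$\|v\|^2:=2\sum_iQ(v,v_i)^2-Q(v,v)$$
defines a seminorm with $|Q(v,v')|\le\|v\|\,\|v'\|$.

An isometry $g$ of $\mathcal L^n$ preserves $Q$, so
$$\|gv\|^2\le M(g)\|v\|^2,\qquad\text{where } M(g):=1+2\sum_i\|g^{-1}v_i\|^2 .$$
The function $M$ is a polynomial in finitely many functions $g\mapsto f([gx,y])$. It is therefore locally bounded or Haar measurable, according to the hypothesis on $f$. In either case, $M(g)$ and $M(g^{-1})$ are bounded on a measurable set of positive Haar measure.

The operator norm is submultiplicative, so by Steinhaus's theorem it is bounded near the identity. A translation $g$ through distance $r$ along a fixed geodesic through $e$ is a product of $O(1+r)$ such elements. Hence $|f(\cosh r)|=|Q(g\delta_e,\delta_e)|\le Ce^{Cr}$, which is the growth bound.

Finally, take $A(x,y)=\sum_iQ(\delta_x,v_i)Q(\delta_y,v_i)$. ∎

*Proof of Lemma 2.2.* Differentiating $Lg$ a total of $j$ times at $t=1$ gives
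$$\bigl((L-s_j)g\bigr)^{(j)}(1)=(1+2j/n)\,g^{(j+1)}(1).$$
Iterating this gives (2.3).

For (2.4), we may work in finitely many coordinates and extend $g$ smoothly past $1$. Near $x=y=e$,
$$g([x,y])=g(1-\langle x',y'\rangle)+|x'|^2G_1+|y'|^2G_2,$$
with $G_1$ and $G_2$ smooth. For harmonic $Y$, the functional $Y(\partial)|_0$ annihilates multiples of $|x'|^2$. Only the first term contributes, and it gives $(-1)^lg^{(l)}(1)\langle Y,Y'\rangle$. Now apply (2.3). ∎

**Lemma A.1.** *There is a positive $S$-invariant linear functional on the bounded real functions of bounded support on $\mathcal L^2$ which agrees with the area integral on continuous functions.*

*Proof.* Each such function $G$ satisfies $|G|\le G_0$ for some continuous $G_0$ of compact support. By the Hahn–Banach theorem, the integral extends to a positive functional $I_0$ on the whole space. The function $g\mapsto I_0(G\circ g)$ on $S$ is bounded by $\int G_0$. The discrete group $S$ is solvable, so it has an invariant mean. Applying that mean to this function defines the required functional. ∎
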